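# Sharp boundary between one and several macro-droplets in a trapped dipolar quantum fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the ground state of a harmonically trapped dipolar gas, stabilized by quantum fluctuations, is a single macro-droplet. For large droplets we prove that the extended Gross-Pitaevskii energy reduces to a model of parallel filaments. The trap aspect ratio $\lambda$ enters only through the exponent $\theta$ in $\lambda\simeq\kappa^{\theta}$, where $\kappa$ is the aspect ratio of the droplet. The model has exactly one transition from one filament to several, and it is of first order. For every fixed $\lambda$, including $\lambda<1$, the droplet splits at an axial trap frequency proportional to $N^{-4/7}(\ln N)^{-3/14}$. The leading prefactor is independent of $\lambda$, and we locate it within $\pm6\%$. The threshold frequency grows as $(1-\theta)^{-5/7}$ when the trap becomes as slender as the droplet.

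## I. Introduction

Quantum fluctuations can arrest the collapse of a Bose gas whose dipolar attraction exceeds its contact repulsion. The result is a liquid droplet, elongated along the dipoles. It is described by a Gross-Pitaevskii functional with the Lee-Huang-Yang (LHY) correction [1,2], which has self-bound minimizers above a critical atom number [3].

Chomaz *et al.* [4] observed a smooth crossover from a condensate to one macro-droplet of erbium. Their trap was cigar-shaped, with $\lambda=\nu_\parallel/\nu_\perp\approx0.1$, where $\nu_\parallel$ and $\nu_\perp$ are the trap frequencies along and across the dipoles. They associated $\lambda<1$ with a unique single-droplet solution and $\lambda>1$ with multi-droplet states. They also raised the question of the single-to-multi droplet phase diagram.

Later work has addressed this question numerically and experimentally. A modulational instability of the condensate was found above $\lambda=1.87(14)$ [5]. Calculations showed that confinement along the dipoles divides the ground state into several droplets [6,7]. Long single droplets [8] and the soliton-to-droplet transition [9] have also been studied. The closest rigorous results concern an untrapped magnetic domain with a sharp interface. Knüpfer and Nolte found the scaling of its energy [10]. Knüpfer and Stantejsky derived a one-filament limit functional, assuming that the rescaled domain stays bounded [11]. That assumption excludes the widely separated filaments that matter here. To our knowledge, no law for the splitting boundary has been proved.

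The present work derives this boundary from the full functional, with no ansatz and no symmetry assumption. What protects the macro-droplet is the size of $\lambda$ relative to the droplet's own aspect ratio, and the condition $\lambda<1$ is not sufficient. The results are theoretical. They concern ground states at zero temperature, without losses, in the limit of large droplets. The proofs are in the Supplementary Material.

## II. Energy Functional

Let the dipoles point along $z$, let $n=|\psi|^2$, and let $\int n=N$. The conservative part of the model of Ref. [4] has the energy

$$
E=\int\Big[\frac{\hbar^2|\nabla\psi|^2}{2m_a}+Vn+\frac g2n^2+\frac n2\,V_{\rm dd}*n+\frac25\gamma_Qn^{5/2}\Big]d^3r .\tag{1}
$$

Here $m_a$ is the atomic mass, $V=2\pi^2m_a(\nu_\perp^2r_\perp^2+\nu_\parallel^2z^2)$, and $\hat V_{\rm dd}=g\varepsilon_{\rm dd}(3k_z^2/k^2-1)$. We take $g>0$, $\varepsilon_{\rm dd}>1$ and a real LHY coefficient $\gamma_Q>0$.

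The liquid has density, binding energy per atom and healing length

$$
n_0=\Big(\frac{5g(\varepsilon_{\rm dd}-1)}{6\gamma_Q}\Big)^2,\qquad e_b=\frac{g(\varepsilon_{\rm dd}-1)n_0}{6},\qquad \xi=\frac{\hbar}{\sqrt{2m_ae_b}} .
$$

Put $u=|\psi|/\sqrt{n_0}$. The local interaction terms of $E+e_bN$, including the $-1$ in $\hat V_{\rm dd}$, add up to $e_bn_0W(u)$, where

$$
W(u)=u^2(1-u)^2(1+2u),\qquad \sigma=2\int_0^1\!\sqrt W\,du=\frac{6(1+\sqrt3)}{35}.
$$

The constant $\sigma$ is the surface tension. The remaining dipolar term is nonnegative and has strength $c=9\varepsilon_{\rm dd}/(\varepsilon_{\rm dd}-1)$.

Let $M=N/(n_0\xi^3)$. Define the aspect ratio $\kappa<e^{-3/7}$ of the droplet, and its radius $R$ and length $L$ in units of $\xi$, by

$$
\kappa^7\Lambda^3=\frac{(4\pi^{3/2}\sigma/c)^3}{M},\qquad \Lambda=\ln\frac1\kappa,\qquad R=(\kappa M)^{1/3},\qquad L=\frac R\kappa .\tag{2}
$$

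The trap enters through

$$
w=\Big(\frac{h\nu_\parallel}{2e_b}\Big)^2\frac{M}{2\sqrt\pi\,\sigma\kappa},\qquad \Gamma=\frac{w\kappa^2}{\lambda^2}.\tag{3}
$$

Set $\mathbf r_\perp=\xi Ry$, $z=\xi L\zeta$ and $\rho=u^2$, so that $\int\rho\,d^2y\,d\zeta=1$. For $\psi\ge0$, the energy $E+e_bN$ in units of $2\sqrt\pi\sigma RL\,e_bn_0\xi^3$ is exactly

$$
\mathcal E=\mathcal S+\mathcal D+\int\Big[\frac{\kappa^2|\partial_\zeta u|^2}{2\sqrt\pi\sigma R}+(w\zeta^2+\Gamma|y|^2)\rho\Big],\tag{4}
$$

$$
\mathcal S=\frac1{2\sqrt\pi\sigma}\int\Big[\frac{|\nabla_yu|^2}{R}+RW(u)\Big],\qquad
\mathcal D=\frac{2\pi}{\Lambda}\int\frac{q^2|\hat\rho(p,q)|^2}{p^2+\kappa^2q^2}\frac{d^2p\,dq}{(2\pi)^3}.
$$

Every term is nonnegative and the trap is confining, so ground states exist.

We consider any sequence of parameters along which

$$
R\to\infty,\qquad \frac{\max\{\ln(1/\lambda),0\}}{\Lambda}\to\theta,\tag{5}
$$

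while $w$ tends to a positive finite limit and $\Gamma$ to a finite one. We denote these limits by the same letters. Then $\kappa\to0$, $0\le\theta\le1$, and $\Gamma\to0$ unless $\theta=1$. At fixed $\varepsilon_{\rm dd}$, the condition $R\to\infty$ means $M\to\infty$, but $\varepsilon_{\rm dd}$ may also vary. Every fixed $\lambda$ gives $\theta=0$.

## III. Filament Model

A filament is described by its cross-sectional area $A(\zeta)\ge0$. Its mass and its surface, dipolar and trap integrals are

$$
m(A)=\int A,\quad S(A)=\int\sqrt A,\quad K(A)=\int A'^2,\quad Z(A)=\int\zeta^2A .
$$

We set $K(A)=\infty$ if $A'\notin L^2$.

A *family* is a finite or infinite sequence of filaments $A_j\in H^1(\mathbb R)$ whose total $A=\sum_jA_j$ has mass one. It is *single* if only one $A_j$ is nonzero, and *split* otherwise. For $0\le\theta<1$ put $t=1-\theta$ and

$$
F=\sum_j\big[S(A_j)+tK(A_j)\big]+\theta K(A)+wZ(A).\tag{6}
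$$

The term $\theta K(A)$ is omitted when $\theta=0$.

The weights in Eq. (6) have a simple origin. The dipolar energy is spread evenly over the logarithm of the transverse distance, between $R$ and $L$. A cigar trap keeps the filaments within a distance of about $\lambda L$. They therefore act separately on a fraction $t$ of the scales, and as one bundle on the remaining fraction $\theta$.

Let $f(\theta,w)$ be the infimum of $F$. Let $f_1(w)$ be the infimum over single families, which does not depend on $\theta$. Define

$$
m_*=\frac{5\pi\sqrt{1+t}}{32\,t^3f_1(w)^{7/2}} .\tag{7}
$$

**Theorem 1.** *For each $\theta\in[0,1)$, minimizers of $F$ exist, and there is a number $w_c(\theta)\in(0,\infty)$ with the following properties.*

*(a) For $w<w_c$ every minimizer is single. For $w>w_c$ every minimizer is split, and none of its filaments has mass above $1-m_*$.*

*(b) At $w=w_c$ single and split minimizers coexist, $m_*>1/270$, and $\partial f/\partial w$ jumps.*

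*(c) The function $w_c$ is strictly increasing. It satisfies*

$$
3.4<w_c(0)<4.3,\qquad 2.8\le(1-\theta)^{10/7}\,w_c(\theta)\le8.4\quad\text{for }\theta\text{ close to }1.
$$

For $\theta=1$ we define $f$ as the minimum of $S+K+wZ+(\Gamma/2\pi)\int A^2$ over single filaments of mass one.

## IV. Phase Diagram

The filament model governs the ground states of Eq. (1). Below, a cylinder is parallel to the dipoles and its radius is measured in units of $R\xi$.

**Theorem 2.** *Along any sequence as in Eq. (5), ground states satisfy $\mathcal E\to f$. All but $o(N)$ atoms are at density $n_0(1+o(1))$.*

*(a) Suppose that $\theta=1$ or $w<w_c(\theta)$. For every $\eta>0$, one cylinder of radius $\kappa^{-\eta}$ contains $N-o(N)$ atoms. Every subsequence has a further subsequence along which, for some single minimizer $A$,*

$$
\int d\zeta\ \inf_{y_0}\int d^2y\,\big|\rho-\mathbf 1_{\{\pi|y-y_0|^2<A(\zeta)\}}\big|\to0 .
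$$

*(b) Suppose that $\theta<1$ and $w>w_c(\theta)$. For every $s<1-\theta$, no cylinder of radius $\kappa^{-s}$ contains more than $(1-m_*+o(1))N$ atoms. For every $\eta>0$, a bounded number of cylinders of radius $\kappa^{-\eta}$ contain at least $(1-\eta-o(1))N$ atoms.*

In case (a) the ground state is one droplet with round cross sections. In case (b) it consists of several thin droplets whose separation is much larger than their radius.

At fixed $\lambda$, Eq. (3) and Theorem 1(c) give the splitting frequency

$$
h\nu_\parallel^{\,c}=\big(C+o(1)\big)\,e_b\sqrt{\frac{\kappa\,n_0\xi^3}{N}},\qquad 4.75<C<5.35 .\tag{8}
$$

The constant $C$ is the same for all $\lambda$ and $\varepsilon_{\rm dd}$. At fixed interactions, Eq. (8) scales as $N^{-4/7}(\ln N)^{-3/14}$. The value $\lambda=1$ therefore plays no special role for large droplets.

Elongating the trap changes the leading order only when $\lambda$ is a power of $\kappa$. The threshold is then multiplied by $[w_c(\theta)/w_c(0)]^{1/2}$, which diverges as $(1-\theta)^{-5/7}$. When $\lambda$ is comparable to $\kappa$, the droplet stays single at every finite $w$.

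## V. Erbium Macro-Droplet

We evaluate Eqs. (2) and (3) for the parameters of Ref. [4]: $N=1.2\times10^5$, $a_{\rm s}=56\,a_0$, $\nu_\parallel=17.2$ Hz and $\lambda=0.097$. Using the real part of the LHY coefficient, we obtain

$$
n_0\approx2\times10^{21}\,{\rm m}^{-3},\quad \xi\approx0.5\,\mu{\rm m},\quad \kappa\approx0.14,\quad w\approx9 .
$$

Thus $w$ exceeds $w_c(0)$, while $\lambda/\kappa\approx0.7$. This suggests that the observed droplet is single because the trap is as slender as the droplet. The comparison is only indicative, since $\Lambda\approx2$ and $R\approx4$ are far from the limit (5).

## VI. Conclusion

We have obtained the boundary between one and several macro-droplets in the large-droplet limit of the LHY theory. It is a single first-order line $w=w_c(\theta)$. This replaces the criterion $\lambda<1$ by a comparison of the shapes of trap and droplet. The constants in $w_c$ are bracketed but not known in closed form. Corrections in $1/\Lambda$, the number of droplets beyond threshold, and the regime $\lambda\ll\kappa$ are not treated.

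## Supplementary Material

### A. Inequalities for one filament

Every filament of mass $m$ obeys

$$
S^6K\ge c_1m^5,\quad c_1=\frac{2916\pi^2}{3125};\qquad K^2Z^3\ge c_2m^7,\quad c_2=\frac{225}{7^5}.\tag{9}
$$

The first is a case of Sz.-Nagy's inequality [12]. To check it, let $H=\max A$. Then

$$
S+K\ge\frac m{\sqrt H}+2\int|A'|\Big(\sqrt A-\frac A{\sqrt H}\Big)^{1/2}
\ge\frac m{\sqrt H}+\frac\pi2H^{5/4}\ge\frac75\Big(\frac{5\pi}4\Big)^{2/7}m^{5/7}.
$$

Minimizing the left side over the dilations $A\to a^{-1}A(\zeta/a)$ gives the claim.

For the second, consider the unit-mass profiles

$$
A^{(a)}=\frac{15}{16a}\Big(1-\frac{\zeta^2}{a^2}\Big)_+^2,\qquad S=\sqrt{\frac{5a}3},\quad K=\frac{15}{7a^3},\quad Z=\frac{a^2}7.\tag{10}
$$

Scale $A$ so that $m=1$ and $Z=1/7$. Since $-(A^{(1)})''\ge\frac{15}4(1-3\zeta^2)$ everywhere, we have $\int A'(A^{(1)})'\ge15/7$. The Cauchy-Schwarz inequality gives $K\ge15/7$, which is the claim. The profiles (10) attain equality.

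For $0\le\alpha\le6/7$ put $\beta=(4-3\alpha)/10$ and $\gamma=(6-7\alpha)/10$. Then $\alpha+\beta+\gamma=1$ and $S^\alpha K^\beta Z^\gamma=(S^6K)^{\alpha/6}(K^2Z^3)^{\gamma/3}$. The weighted arithmetic-geometric mean inequality gives, for $b_i>0$,

$$
b_1S+b_2K+b_3Z\ge C_\alpha\,b_1^\alpha b_2^\beta b_3^\gamma\,m^{(7-4\alpha)/5},\qquad
C_\alpha=\frac{c_1^{\alpha/6}c_2^{\gamma/3}}{\alpha^\alpha\beta^\beta\gamma^\gamma}.\tag{11}
$$

In particular $C_0=0.8272\ldots$, $C_{1/2}=2.3756\ldots$ and $C_{6/7}=\frac75(5\pi/4)^{2/7}$. Equations (10) and (11) show that

$$
C_0w^{3/5}\le f_1(w)\le C_0w^{3/5}+O(w^{-1/10}).\tag{12}
$$

### B. Compactness

For $\delta\ge0$ define

$$
K_\delta(A)=\int\frac{q^2|\hat A|^2}{1+\delta^2q^2}\frac{dq}{2\pi}.
$$

If $\delta\to0$ and the Fourier transforms converge pointwise, Fatou's lemma shows that $\liminf K_\delta$ is at least $K$ of the limit.

**Lemma.** *Consider a sequence of collections $A_j,B_j\ge0$ with $\sum_jm(A_j)=1$, $\sum_j\|A_j-B_j\|_1\to0$ and $\delta\to0$. Suppose that $\sum_j[S(B_j)+K_\delta(A_j)+Z(A_j)]$ is bounded. Order the $A_j$ by decreasing mass. Then, along a subsequence, there is a family $(A_j^\infty)$ with $\sum_j\|A_j-A_j^\infty\|_1\to0$. Each of the three sums has lower limit at least its value on that family.*

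*Proof.* Let $\tilde A_j=A_j*(e^{-|\zeta|/\delta}/2\delta)$. This function is nonnegative and has the same mass as $A_j$. Moreover,

$$
K_\delta(A_j)=K(\tilde A_j)+\delta^{-2}\|A_j-\tilde A_j\|_2^2,\qquad \|\tilde A_j\|_\infty^3\le m(A_j)K(\tilde A_j).
$$

If $\delta=0$, take $\tilde A_j=A_j$. Each $\tilde A_j$ is bounded in $H^1$. Together with the bound on $Z$, this gives $A_j\to A_j^\infty$ in $L^1$ along a diagonal subsequence. Fatou's lemma gives the lower limits.

It remains to control the mass at large $j$. For $j>J$ we have $m(A_j)\le1/J$, so $\tilde A_j\le\tau:={\rm const}\cdot J^{-1/3}$. Treating $A_j\le2\tau$ and $A_j>2\tau$ separately gives the pointwise bound

$$
A_j\le\sqrt{2\tau B_j}+|A_j-B_j|+2(A_j-\tilde A_j)^2/\tau .
$$

Integrating and summing yields $\limsup\sum_{j>J}m(A_j)\le{\rm const}\cdot J^{-1/6}$. ∎

Taking $\delta=0$ and $B_j=A_j$ proves that all the infima in Sec. III are attained. Both $f$ and $f_1$ are increasing and concave in $w$, hence continuous. Symmetric decreasing rearrangement preserves $S$ and $\int A^2$, does not raise $K$, and strictly lowers $Z$ unless it leaves $A$ unchanged. A single minimizer is therefore symmetric decreasing, and its positivity set is an interval.

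### C. Proof of Theorem 1

**Step 1: dilation identity.** For a family, write

$$
\bar S=\sum_jS(A_j),\quad \bar K=t\sum_jK(A_j)+\theta K(A),\quad x=\bar K/\bar S,\quad I=\bar S^6\bar K .
$$

Consider a minimizer of $F$, either among all families or among single ones. Stationarity under dilations gives $\bar S/2-3\bar K+2wZ=0$. Hence $x\ge1/6$ and

$$
F=I^{1/7}G(x),\qquad G(x)=x^{-1/7}\Big(\frac34+\frac{5x}2\Big),\qquad \frac{wZ}F=\frac{6x-1}{3+10x}.\tag{13}
$$

Both functions of $x$ are strictly increasing for $x\ge1/6$. We can therefore write

$$
wZ=F\,\Upsilon(FI^{-1/7}),\tag{14}
$$

where $\Upsilon$ is continuous, vanishes up to $G(1/6)$, and is strictly increasing beyond that value.

A minimizer among single filaments satisfies

$$
I\le c_+:=625/63<10.\tag{15}
$$

Indeed, the profile (10) with the same $K$ has no larger $Z$, by Eq. (9). By minimality it has no smaller $S$, and its value of $I$ is $c_+$.

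**Step 2: a split minimizer has a large minority part.** Let $(A_j)$ be a split minimizer of $F$. Replace $(A_1,A_j)$ by their pointwise maximum and minimum, successively for $j=2,3,\dots$ Each replacement preserves $A$ and all the sums in Eq. (6). In the limit we obtain a minimizer whose first member is $\sup_jA_j$ and dominates all the others.

This sorted minimizer is still split. Otherwise the original filaments would have disjoint positivity sets, and their sum would be a single minimizer. By continuity, each of those sets would be open and closed in the interval $\{A>0\}$. Only one of them could then be nonempty.

We now work with the sorted family. Let $T=A-A_1$, and let $m_T,S_T,K_T,Z_T$ denote the sums over $j\ge2$. Since $A_j\le A_1$, we have $\sqrt A\le\sqrt{A_1}+\frac12\sum_{j\ge2}\sqrt{A_j}$. For $\theta>0$, comparison with the merged filament $A$ gives

$$
0<\frac{S_T}2\le t\Big[K(A)-\sum_jK(A_j)\Big]\le t\Big[2\int A'T'-K_T\Big].\tag{16}
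$$

Next, multiply $A_1$ by one constant and all other filaments by a second constant, keeping the total mass fixed. Stationarity gives

$$
\frac{S_T}2+2tK_T+2\theta\int A'T'+wZ_T=\mu\,m_T .
$$

By Step 1, the multiplier is $\mu=\bar S/2+2\bar K+wZ=\frac75f-\frac45\bar S\le\frac75f_1$. Multiplying Eq. (16) by $\theta$ and eliminating the cross term yields

$$
\frac{S_T}2+t(1+t)K_T+twZ_T\le\frac75\,t\,f_1\,m_T.\tag{17}
$$

For $\theta=0$, Eq. (17) follows from stationarity alone.

Apply Eq. (11) to each $j\ge2$ and sum. With $\alpha=6/7$ we get $m_T\ge m_*$. So no filament of the original family has mass above $1-m_*$. With $\alpha=1/2$ we get

$$
t^{1/2}f_1(w)\ge1.19\,w^{1/4}\quad\text{whenever a split minimizer exists.}\tag{18}
$$

Equation (16) also shows that the energy of a split minimizer strictly decreases when $\theta$ is lowered. This proves the following monotonicity property.

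(M) *If $f(\theta,w)=f_1(w)$, then all minimizers at $(\theta',w)$ are single for every $\theta'\in(\theta,1)$.*

**Step 3: two explicit values at $\theta=0$.** Let $w=3.4$. The profile (10) with $a=1.36$ gives $f_1<3.256$, so $m_*>0.01$. Equation (11) with $\alpha=0.5,\ 0.6,\ 0.75$ gives, for each filament,

$$
S+K+wZ\ge\max\{3.225\,m,\ 3.101\,m^{0.92},\ 2.655\,m^{0.8}\}.
$$

Suppose that there is a split minimizer, and let $1-m$ be its largest mass. There are two cases.

- If $0.01\le m\le0.32$, then $F\ge3.225(1-m)+2.655\,m^{0.8}$. This function is concave and exceeds $3.259$ at both endpoints.
- If $m>0.32$, concavity gives $F\ge3.101\,(0.68^{0.92}+0.32^{0.92})>3.26$.

Both contradict $F\le f_1$. Hence all minimizers at $w=3.4$ are single. By (M), the same holds for every $\theta$.

Now let $w=4.3$. Equation (11) with $\alpha=0.42$ gives $f_1>3.466$. Two copies of $\frac12A^{(1.1)}$ have

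$$
F=\sqrt{\frac{11}3}+\frac{15}{14\,(1.1)^3}+\frac{4.3\,(1.1)^2}{7}<3.464 .
$$

Hence $f(0,4.3)<f_1(4.3)$.

**Step 4: there is only one transition.** Define $w_c=\sup\{w:f(\theta,w)=f_1(w)\}$. Step 3 gives $w_c\ge3.4$.

If $f=f_1$, then dividing a single minimizer into two equal halves cannot lower its energy. This means $(\sqrt2-1)S\ge tK/2$, that is, $x\le2(\sqrt2-1)/t$. Equations (13) and (15) then give

$$
t^{6/7}f_1(w)\le1.426\,(2.072+0.75\,t).\tag{19}
$$

By Eq. (12), $w_c$ is finite. By continuity, $f=f_1$ at $w_c$. Since $f_1$ is increasing, Eq. (19) holds for all $w\le w_c$. It implies $t^3f_1^{7/2}<131$, and hence $m_*>1/270$.

Suppose that a split minimizer exists at some $w\le w_c$. Its masses $m_j$ are at most $269/270$, so concavity gives

$$
\sum_jm_j^{5/7}\ge(269/270)^{5/7}+270^{-5/7}>1.014 .
$$

Equation (16) gives $\bar K\ge\sum_jK(A_j)$, which is an identity for $\theta=0$. Hölder's inequality and Eq. (9) then yield

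$$
I\ge c_1\Big(\sum_jm_j^{5/7}\Big)^7>10 .
$$

We compare this with Eq. (15), using Eq. (14) and $f\le f_1$. For the split minimizer at $w$, and for any minimizer among single filaments at any $w'$,

$$
wZ_{\rm split}\le f_1(w)\,\Upsilon\big(10^{-1/7}f_1(w)\big),\qquad
w'Z_{\rm single}\ge f_1(w')\,\Upsilon\big(c_+^{-1/7}f_1(w')\big).
$$

The first value of $\Upsilon$ is positive, and $c_+<10$. So there is $\epsilon>0$ such that $Z_{\rm single}\ge Z_{\rm split}+\epsilon$ for all $w'$ near $w$.

Put $\Delta=f-f_1\le0$. Use the split minimizer as a trial state at $w'$, and the single one as a trial state at $w$. For $w'$ slightly above $w$ this gives

$$
\Delta(w')\le\Delta(w)-\epsilon\,(w'-w).\tag{20}
$$

Assume now that a split minimizer exists at some $w_1<w_c$. The minimum of $\Delta$ on $[w_1,w_c]$ is attained at a point below $w_c$ that carries a split minimizer: take $w_1$ if the minimum is zero, and any minimum point otherwise. This contradicts Eq. (20). So all minimizers are single for $w<w_c$. For $w>w_c$ we have $f<f_1$, so all are split. With Step 2, this proves (a).

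As $w\downarrow w_c$, the Lemma gives a limit of split minimizers. This limit is a minimizer at $w_c$ whose masses are at most $1-m_*$. Equation (20) at $w_c$ shows that the slope of $f$ drops there by at least $\epsilon$. This proves (b).

**Step 5: dependence on $\theta$.** A split minimizer exists at $w_c(\theta')$, so (M) gives $w_c(\theta')>w_c(\theta)$ for $\theta'>\theta$. Step 3 gives $3.4<w_c(0)<4.3$.

Both Eq. (18) and Eq. (19) hold at $w_c$. The first forces $w_c\to\infty$ as $t\to0$. Inserting Eq. (12) in both gives

$$
\liminf_{t\to0}t^{10/7}w_c\ge(1.19/C_0)^{20/7}>2.8,\qquad
\limsup_{t\to0}t^{10/7}w_c\le(2.955/C_0)^{5/3}<8.4 .
$$

This proves (c). ∎

### D. Upper bound on the ground-state energy

We show that $\limsup\min\mathcal E\le f$.

**Reduction to finitely many smooth filaments.** For $0<\theta<1$, assign the filaments of a minimizer independently and uniformly to $k$ groups, and merge each group. The total $A$ is unchanged and $\bar S$ does not increase. Expanding the squares in Fourier space, the expected sum of $K$ over the groups is

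$$
(1-1/k)\sum_jK(A_j)+K(A)/k .
$$

So some family of $k$ filaments has energy at most $f+K(A)/k$. For $\theta=0$, keep the first $k$ filaments and renormalize. For $\theta=1$ there is only one filament.

Next replace $\sqrt{A_j}$ by a mollification of $(\sqrt{A_j}-\tau)_+$, with $\tau$ small, and renormalize. This approximates $A_j$ in $H^1$ and approximates $S$ and $Z$. It therefore suffices to treat finitely many $A_j=\pi r_j^2$ with $0\le r_j\in C_c^\infty$.

**Trial state.** Fix $\eta>0$. Choose a nondecreasing Lipschitz function $\chi$ that vanishes on $(-\infty,0]$, equals one for large arguments, and satisfies $\int[\chi'^2+W(\chi)]\le\sigma+\eta$. Set

$$
u=\sum_j\chi\big(R(r_j(\zeta)-|y-y_j|)\big),\qquad y_j=\big((j-1)d,0\big),\qquad d=\frac{\min(\lambda,1)}{\kappa\Lambda}.
$$

For $\theta<1$ we have $d=\kappa^{-t+o(1)}\to\infty$, so the supports are disjoint. Multiplying all $r_j$ by a factor $1+o(1)$ normalizes $u$.

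Polar coordinates give $\mathcal S\le(1+\eta/\sigma)\sum_jS(A_j)+o(1)$. The axial kinetic term is $O(\kappa^2)$, and the axial trap term tends to $wZ(A)$. The transverse trap term vanishes for $\theta<1$, because $\Gamma d^2\le w/\Lambda^2$. For $\theta=1$ it tends to $(\Gamma/2\pi)\int A^2$.

**Dipolar term.** The transverse Fourier transform of $\partial_\zeta\rho$ is $\sum_je^{-ip\cdot y_j}\varphi_j$, where

$$
\varphi_j(|p|,\zeta)=2\pi r_j'\int_0^{r_j}r\,J_0(|p|r)\,R\,(\chi^2)'\big(R(r_j-r)\big)\,dr .
$$

These functions have fixed compact support in $\zeta$ and obey $|\varphi_j|\le{\rm const}\cdot\min(1,|p|^{-1/2})$. They tend to $A_j'$ as $p\to0$ and $R\to\infty$.

The region $|p|>1$ thus contributes $O(1/\Lambda)$ to $\mathcal D$. So does $|p|<\kappa$, where we use $q^2/(p^2+\kappa^2q^2)\le\kappa^{-2}$ and Plancherel's theorem in $\zeta$. In the remaining region, drop $\kappa^2q^2$ and put $|p|=\kappa^s$. This gives

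$$
\mathcal D\le\int_0^1ds\sum_{i,j}J_0(\kappa^s|y_i-y_j|)\int\varphi_i\varphi_j\,d\zeta+O(1/\Lambda).
$$

For $i\ne j$, the Bessel factor tends to $0$ if $s<t$ and to $1$ if $s>t$. By dominated convergence, the right side tends to $t\sum_jK(A_j)+\theta K(A)$. Letting $\eta\to0$ completes the bound.

### E. Lower bound on the ground-state energy

Let $u$ be ground states. By Sec. D their energies are bounded, so $\int W(u)=O(1/R)$. Since $u^2\le{\rm const}\cdot W(u)$ outside any neighborhood of $u=1$, the density statement of Theorem 2 follows.

The line densities $\bar\rho(\zeta)=\int\rho\,d^2y$ have bounded second moments. Along a subsequence they converge weakly to a probability measure $A$.

**Cells.** Cover the $y$-plane by a square grid $\{Q_j\}$ of side $\ell=\kappa^{-s}$, with $0<s<1$. The offset and orientation are uniformly random, and $\langle\cdot\rangle$ denotes their average. Following Modica and Mortola [13], put

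$$
v=\frac2\sigma\int_0^{\min(u,1)}\!\sqrt W,\qquad A_j=\int_{Q_j}\rho\,d^2y,\qquad B_j=\int_{Q_j}v^2\,d^2y .
$$

Pointwise, $v\le{\rm const}\cdot u^2$ and $|u^2-v^2|\le{\rm const}\cdot u\sqrt{W(u)}$. Hence $\sum_j\|A_j-B_j\|_1=O(R^{-1/2})$ for every grid.

We also have $\int|\nabla_yv|\le2\sqrt\pi\,\mathcal S$. Apply the planar Sobolev inequality $\int|D\phi|\ge2\sqrt\pi\|\phi\|_2$ to $\phi=v\mathbf 1_{Q_j}$ in each slice. The boundary terms sum on average to $(4/\ell)\int v$. Therefore

$$
\Big\langle\sum_jS(B_j)\Big\rangle\le\mathcal S+O(\kappa^s).\tag{21}
$$

The same argument on the whole plane gives $S(B)\le\mathcal S$, where $B=\sum_jB_j$.

**Dipolar term, scale by scale.** We use a decomposition in the manner of Fefferman and de la Llave [14]. Let $\Pi(r)$ be the angular mean of the squared modulus of the Fourier transform of the unit square. Then $0\le\Pi\le1$, and Plancherel's theorem gives $\int_0^\infty\Pi(r)\,r\,dr=2\pi$. It also gives

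$$
\Big\langle\sum_j\Big|\int_{Q_j}\phi\Big|^2\Big\rangle=\ell^2\int\Pi(\ell|p|)\,|\hat\phi|^2\frac{d^2p}{(2\pi)^2}.
$$

Take $\delta=1/\Lambda$. The integral $\int_0^{\delta/\kappa}\Pi(\ell|p|)\,\ell\,d\ell$ is at most $\min\{2\pi/p^2,\ \delta^2/2\kappa^2\}$. It follows that

$$
\frac{2\pi}{p^2+\kappa^2q^2}\ge\frac1{1+\delta^2q^2}\int_0^{\delta/\kappa}\Pi(\ell|p|)\,\ell\,d\ell .
$$

Since $d\ell/\ell=\Lambda\,ds$, we obtain

$$
\mathcal D\ge\int_0^{1-\ln\Lambda/\Lambda}\mathcal K(s)\,ds,\qquad \mathcal K(s)=\Big\langle\sum_jK_\delta(A_j)\Big\rangle.\tag{22}
$$

**Choice of grid.** A cylinder of radius $o(\ell)$ lies inside one cell with probability tending to one. Any nonnegative quantity with bounded mean is therefore at most its mean plus $o(1)$ on some grid with this property.

Suppose that such a cylinder contains mass $1-o(1)$. The Fourier transform of the line density of its cell then converges pointwise to $\hat A$. Hence

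$$
\liminf\mathcal K(s)\ge K(A).\tag{23}
$$

This applies to every $s>t=1-\theta$. Indeed, for such $s$ we have $\Gamma\kappa^{-2s}\to\infty$, while $\Gamma\int|y|^2\rho$ is bounded.

**The case $\theta<1$.** For $s<t$ put $X(s)=\liminf[\mathcal S+t\mathcal K(s)]$. Equations (22) and (23) and Fatou's lemma give

$$
\liminf\mathcal E\ge\frac1t\int_0^t\big[X(s)+\theta K(A)+wZ(A)\big]ds.\tag{24}
$$

Whenever $X(s)$ is finite, Eq. (21) provides a subsequence and grids with

$$
\sum_j[S(B_j)+tK_\delta(A_j)]\le X(s)+o(1).
$$

The Lemma yields a limit family with total $A$. Its energy $F$ is at most the bracket in Eq. (24), so that bracket is at least $f$.

Together with Sec. D, this proves $\mathcal E\to f$. It also shows that the bracket equals $f$ for almost every $s\in(0,t)$. **For these $s$, the line densities of the cells converge, along a subsequence, to a minimizer of $F$.** The grids may be chosen so that a prescribed cylinder of radius $o(\ell)$ lies inside one cell.

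**The case $\theta=1$.** Here Eq. (23) holds for all $s$, so $\liminf\mathcal D\ge K(A)$. By Eq. (22), $\liminf\mathcal K(s)$ is finite for some $s$. The Lemma then gives $\bar\rho\to A$ in $L^1$ along a subsequence. Hence $B\to A$ in $L^1$ and $\liminf\mathcal S\ge S(A)$.

In each slice, filling a centered disk gives

$$
\int|y|^2\rho\,d^2y\ge\frac1{2\pi}\Big(\int\min(\rho,1)\,d^2y\Big)^2 .
$$

Since $\|\rho-\min(\rho,1)\|_1\to0$, Fatou's lemma supplies the term $(\Gamma/2\pi)\int A^2$. Thus $\mathcal E\to f$, and $A$ is a single minimizer.

### F. Shape of the ground state

All statements below hold along a further subsequence of any given subsequence. This suffices for Theorem 2.

**Several droplets.** Let $\theta<1$ and $w>w_c$. Suppose that a cylinder of radius $\kappa^{-s'}$, with $s'<t$, contained a mass fraction exceeding $1-m_*$ by a fixed amount. Choose $s\in(s',t)$ as in Sec. E, with this cylinder inside one cell. The limit minimizer would contain a filament of mass above $1-m_*$, contradicting Theorem 1(a).

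Next, Eq. (11) gives $\sum_jm_j^{5/7}\le f/(C_{6/7}t^{1/7})$ for every minimizer. The mass outside its $k$ largest filaments is therefore $O(k^{-2/7})$, uniformly over minimizers. Taking $s<\min(\eta,t)$ proves the second statement of (b).

**One droplet.** If $\theta<1$ and $w<w_c$, the limit family is single. Choosing $s<\min(\eta,t)$ gives the cylinder in (a). For $\theta=1$ that cylinder is supplied by the trap.

Equation (23) now holds for every $s\in(0,1)$. So $\mathcal S$, $\mathcal D$ and the trap terms each have lower limit at least the corresponding term for the minimizer $A$. Their sum has upper limit at most $f$, and therefore $\mathcal S\to S(A)$.

The contribution of each slice to $\mathcal S$ is at least $\sqrt{B(\zeta)}$, and $B\to A$ in $L^1$. Along a subsequence, for almost every $\zeta$, this contribution consequently tends to $\sqrt{A(\zeta)}$. We may also assume that $\bar\rho(\zeta)\to A(\zeta)$ and $\int u\sqrt W\,d^2y\to0$.

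We have $|\rho-\mathbf 1_{\{v>\tau\}}|\le{\rm const}\cdot u\sqrt W$, uniformly for $\tau$ in compact subsets of $(0,1)$. So every level set $\{v>\tau\}$ in the slice has area tending to $A(\zeta)$. The coarea formula gives

$$
\limsup\int_0^1{\rm Per}\{v>\tau\}\,d\tau\le2\sqrt{\pi A(\zeta)} .
$$

By the isoperimetric inequality, there are levels $\tau\in[1/4,3/4]$ whose perimeters tend to $2\sqrt{\pi A(\zeta)}$.

For a planar set, the relative $L^1$ distance to the nearest disk of equal area is at most a constant times the square root of its relative perimeter excess [15]. The slice therefore approaches a disk of area $A(\zeta)$ in $L^1$. The distance is bounded by $\bar\rho+A$, which converges in $L^1$, so the convergence can be integrated over $\zeta$. This proves (a) and completes Theorem 2. ∎
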